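\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BSS}{\mathcal{BSS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Rate-optimal simulation of Brownian semistationary processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hybrid scheme of Bennedsen, Lunde and Pakkanen approximates a Brownian semistationary process with roughness index $\alpha$ with a mean square error of order $n^{-(2\alpha+1)}$, where $1/n$ is the step size. We construct a scheme whose rate does not depend on $\alpha$. It corrects a Riemann sum on a graded mesh by exactly simulated Gaussian residuals, and it needs $O(n)$ random inputs and $O(n\log n)$ operations. If the volatility has mean square smoothness $\theta$ and the squared $L^2$ tail of the kernel decays with exponent $\tau$, the mean square error is $O(n^{-\min\{\theta,\tau\}})$, with an extra factor $(\log n)^{1+\theta}$ when $\theta=\tau$. The volatility may depend arbitrarily on the driving noise, and only its second moments are used. For log-normal volatility we prove a matching lower bound in every regime, logarithm included. It applies even to adaptive methods that know the whole Brownian path.
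\end{abstract}

\section{Introduction}

A \emph{Brownian semistationary} ($\BSS$) process, in the sense of Barndorff-Nielsen and Schmiegel \cite{BS}, is a moving average
\begin{equation}\label{eq:X}
X(t)=\int_{-\infty}^t g(t-s)\sigma(s)\,dW(s)
\end{equation}
of Brownian noise with a random amplitude $\sigma$. Such processes serve as models of turbulence, energy prices and rough volatility. Three exponents matter for their simulation. Informally,
\[
g(x)\approx x^\alpha\quad\text{and}\quad \E[|\sigma(x)-\sigma(0)|^2]\approx x^\theta\quad\text{for small }x,
\qquad \int_x^\infty g(y)^2dy\approx x^{-\tau}\quad\text{for large }x.
\]

The standard simulation method is the \emph{hybrid scheme} of Bennedsen, Lunde and Pakkanen \cite{BLP}. It keeps about $n^{1+\gamma}$ cells of length $1/n$, and replaces $g$ by a power function on the first $\kappa$ of them and by a constant on each of the others. Their main result \cite[Theorem 2.5]{BLP} assumes that $\theta>2\alpha+1$ and $\gamma>(2\alpha+1)/\tau$. It states that the mean square error (MSE) is asymptotic to an explicit constant times $n^{-(2\alpha+1)}$, up to a slowly varying factor. As a power of the number of random inputs, the MSE therefore decays with an exponent smaller than
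\begin{equation}\label{eq:old}
\frac{(2\alpha+1)\tau}{2\alpha+1+\tau}.
\end{equation}
For the value $\alpha=-0.43$ used in rough volatility \cite{BFG}, this is less than $0.14$.

The scheme has since been extended to random fields \cite{HPV}, refined by orthogonal projections by Fukasawa and Hirano \cite{FH}, and combined with sums of exponentials by R\o mer \cite{Ro}. Like the original, the last two methods are built from a fixed number of Wiener integrals over each cell. Proposition \ref{prop:local} below shows that such a construction cannot improve the rate $n^{-(2\alpha+1)}$. For the fractional kernel and related completely monotone kernels on a finite horizon, Markovian approximations \cite{AK,BB} offer a way around this. Bayer and Breneis \cite{BB} obtain a kernel error $\exp(-c\sqrt d)$ with $d$ factors, so that polynomial accuracy is reached with $d$ of order $(\log n)^2$.

The scheme of this paper uses a bounded number of Wiener integrals per time step, needs no complete monotonicity and handles the infinite past. Our main result, Theorem \ref{th:main}, shows that with $O(n)$ random inputs its MSE is $O(\eps_n)$, where
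\begin{equation}\label{eq:eps}
\eps_n:=\begin{cases} n^{-\theta}, & \theta<\tau,\\ n^{-\theta}(\log n)^{1+\theta}, & \theta=\tau,\\ n^{-\tau}, & \theta>\tau.\end{cases}
\end{equation}
For $\theta<2$ this holds under the kernel assumptions of \cite{BLP}, without the condition $\theta>2\alpha+1$, and we identify the leading term of the MSE. When that condition does hold, $\min\{\theta,\tau\}$ is strictly larger than \eqref{eq:old}. With $\alpha=-0.43$, an exponentially decaying kernel and diffusive volatility, for instance, the exponent rises from $0.14$ to $1$. For kernels with more derivatives, including both examples in \cite{BLP}, the result covers all $\theta>0$. Theorem \ref{th:lower} shows that for log-normal volatility no method based on $n$ values of the volatility has an MSE of smaller order than $\eps_n$. For rough log-normal volatility correlated with $W$, we also attain $\eps_n$ in $O(n\log n)$ operations with the simulation of $\sigma$ included.

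Several ingredients have precedents. The correction is a stochastic form of singularity subtraction in quadrature. It rests on the local resemblance of $X$ to $\sigma$ times a Gaussian process, which also underlies the limit theory in \cite{BCP}. Order barriers for a given type of noise samples were proved for stochastic PDEs in \cite{DG} and for rough volatility in \cite{NS}. Overcoming them by sampling a Gaussian convolution exactly is the idea of Jentzen and Kloeden \cite{JK}, taken further in \cite{AGK}. Our graded mesh is of the kind used by Plaskota, Ritter and Wasilkowski \cite{PRW} for weighted approximation on the half-line. The lower bound adapts the bump function method of average-case complexity \cite{Ri}.

Section \ref{sec:model} contains the assumptions, the scheme and the error bounds. Section \ref{sec:impl} deals with implementation and cost. The longer proofs are collected in Section \ref{sec:proofs}.

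\section{The model and theoretical results}\label{sec:model}

\subsection{Brownian semistationary process}

Let $W$ be a two-sided Brownian motion with respect to a filtration $\{\mathcal F_t\}_{t\in\R}$ satisfying the usual conditions. Let $\sigma$ be predictable, and define $X$ by \eqref{eq:X}. Kernels are extended by zero to $(-\infty,0]$. We approximate $X$ on the grid
\[
\mathcal G_n:=\{0,\tfrac1n,\tfrac2n,\dots,1\},\qquad n\ge3.
\]
Other horizons follow by rescaling time. The letters $c$ and $C$ denote positive constants that do not depend on $n$ or $t$, and $x\asymp y$ means $cy\le x\le Cy$.

\subsection{Kernel function and volatility}

Fix an integer $r\ge1$, the \emph{order} of the scheme. The basic case is $r=1$. We assume the following.
\begin{enumerate}[label=(B\arabic*),ref=B\arabic*,leftmargin=3em]
\item\label{B1} The kernel $g$ belongs to $C^r(0,\infty)$. For some $\alpha_0\in(-\frac12,\frac12)$ and $\beta<-\frac12$, and for $k=0,\dots,r$,
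\[
|g^{(k)}(x)|\le Cx^{\alpha_0-k}\quad(0<x\le1),\qquad |g^{(k)}(x)|\le Cx^{\beta-k}\quad(x\ge1).
\]
\item\label{B2} There are $\theta\in(0,2r)$ and $\Lambda<\infty$ such that $\sup_s\E[\sigma(s)^2]\le\Lambda$ and every compact interval $I$ admits a polynomial $P_I$ of degree less than $r$, with coefficients in $L^2(\Omega)$, for which
\[
\sup_{s\in I}\E[|\sigma(s)-P_I(s)|^2]\le\Lambda|I|^\theta.
\]
\end{enumerate}
We write $a:=2\alpha_0+1\in(0,2)$ and $\tau:=-(2\beta+1)>0$. For $r=1$, the second part of \eqref{B2} amounts to $\E[|\sigma(s)-\sigma(u)|^2]\le C|s-u|^\theta$.

\begin{example}[The setting of the hybrid scheme]\label{ex:BLP}
The kernel assumptions in \cite{BLP} are as follows.
\begin{enumerate}[label=(A\arabic*),leftmargin=3em]
\item On $(0,1]$ we have $g(x)=x^\alpha L_g(x)$ with $\alpha\in(-\frac12,\frac12)\setminus\{0\}$, where $L_g$ is $C^1$, slowly varying at $0$, bounded below by a positive constant, and satisfies $|L_g'(x)|\le C(1+x^{-1})$.
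\item $g\in C^1(0,\infty)$, and $g'$ is ultimately monotone and belongs to $L^2(1,\infty)$.
\item $g(x)=O(x^\beta)$ as $x\to\infty$, with $\beta<-\frac12$.
\end{enumerate}
They imply \eqref{B1} with $r=1$ and any $\alpha_0\in(-\frac12,\alpha)$. Near zero this follows from $L_g(x)\le Cx^{\alpha_0-\alpha}$, a consequence of Potter's bounds \cite[Theorem 1.5.6]{BGT}. For large arguments, $g'$ does not change sign and $|g'|$ is non-increasing, so that $\frac x2|g'(x)|\le|g(x/2)-g(x)|\le Cx^\beta$. The volatility in \cite[Theorem 2.5]{BLP} is covariance stationary and satisfies \eqref{B2} with $r=1$ and some $\theta\in(2\alpha+1,2)$.

The gamma kernel $x^\alpha e^{-\lambda x}$ and the power-law kernel $x^\alpha(1+x)^{\beta-\alpha}$ satisfy \eqref{B1} for every $r$, with $\alpha_0=\alpha$. For the gamma kernel $\tau$ can be taken arbitrarily large.
\end{example}

\begin{example}[Log-normal volatility]\label{ex:logn}
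Put $\omega(\xi):=(1+|\xi|)^{-1-\theta}$, and let $Y$ be a continuous, centred, stationary Gaussian process with spectral density $f\le C\omega$. Then $\sigma=e^Y$ satisfies \eqref{B2} for every $r>\theta/2$. Indeed, $\sigma-\E[\sigma(0)]$ has spectral density $e^{\E[Y(0)^2]}\sum_{k\ge1}f^{*k}/k!$, which is at most $C\omega$ because $\omega*\omega\le C\omega$. For $|I|\le1$, split the spectral representation at $|\xi|=1/|I|$. The high frequencies have variance at most $C|I|^\theta$. On $I$, the low frequencies differ from their Taylor polynomial of degree $r-1$ by at most $C|I|^{2r}\int_{|\xi|\le1/|I|}\xi^{2r}\omega(\xi)d\xi\le C|I|^\theta$ in mean square. For $|I|>1$ take $P_I=0$.
\end{example}

\subsection{Corrected scheme}

A Riemann sum for $X(t)$ misses the term $\int h_n(t-s)\sigma(s)dW(s)$, where $h_n$ is the difference between $g$ and a step function. Most of the $L^2$ mass of $h_n$ sits at lags of order $1/n$, where $\sigma(s)$ is close to $\sigma(t)$. We therefore take the volatility out of this integral and simulate the remaining Gaussian process exactly.

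We first define the mesh. Let $q:=(1+\tau)/(1+\theta)$ and
\[
\nu:=\begin{cases} n, & \theta<\tau,\\ n/\log n, & \theta=\tau,\\ n^q, & \theta>\tau,\end{cases}
\qquad\qquad J:=\fl{q^{-1}\log_2\nu},
\]
so that $\eps_n=n\nu^{-1-\theta}$. Divide time into the blocks $B_{-1}:=[-1,1)$ and $B_j:=[-2^{j+1},-2^j)$, $j\ge0$. The block $B_j$ is cut into cells of length $\delta_j$, where
\[
\delta_{-1}:=\frac1n,\qquad \delta_j:=\frac{2^j}{M_j},\quad M_j:=\lceil\nu2^{j(1-q)}\rceil\quad(0\le j\le J).
\]
Let $\fl{s}_j$ denote $s$ rounded down to $\delta_j\Z$.

Let $t\in\mathcal G_n$, $-1\le j<J$ and $s\in B_j$. For $s<t$ put
\[
g_n(t,s):=\sum_{k=0}^{r-1}\frac{g^{(k)}(x)}{k!}(t-s-x)^k,\qquad\text{where }x=\fl t_j-\fl s_j,
\]
and for $s\ge t$ put $g_n(t,s):=0$. On $B_{-1}$ we have $x=\lceil n(t-s)\rceil/n$. Hence
\[
g(t-s)-g_n(t,s)=h_n(t-s),\qquad -1\le s<t,
\]
for a function $h_n$ on $(0,2]$ that does not depend on $t$.

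The volatility is extrapolated from its past. Let $\ell_0,\dots,\ell_{r-1}$ be the Lagrange polynomials of the nodes $0,-1,\dots,-(r-1)$, and set
\[
\Pi_{u,\delta}\sigma(s):=\sum_{l=0}^{r-1}\sigma(u-l\delta)\,\ell_l\Big(\frac{s-u}\delta\Big),\qquad
\sigma_n(s):=\Pi_{\fl s_j,\delta_j}\sigma(s)\quad(s\in B_j).
\]
Finally, fix an integer $m$ with
\begin{equation}\label{eq:m}
\chi:=\min\{a,2r-\theta\}-\theta/m>0,
\end{equation}
and put $x_0:=0$ and $x_i:=\lceil n^{i/m}\rceil/n$ for $1\le i\le m$. The \emph{corrected scheme} is $X_n:=\hat X_n+\check X_n$, where
\begin{align}
\hat X_n(t)&:=\int_{-2^J}^tg_n(t,s)\sigma_n(s)\,dW(s),\\
\check X_n(t)&:=\sum_{i=1}^m\int_{t-x_i}^{t-x_{i-1}}h_n(t-s)\,\Pi_{t-x_i,x_i}\sigma(s)\,dW(s)
=\sum_{i=1}^m\sum_{l=0}^{r-1}\sigma\big(t-(l+1)x_i\big)R_n^{i,l}(t).
\end{align}
Here the \emph{residuals} $R_n^{i,l}$ are the Gaussian moving averages
\[
R_n^{i,l}(t):=\int_{t-x_i}^{t-x_{i-1}}h_n(t-s)\,\ell_l\Big(1-\frac{t-s}{x_i}\Big)dW(s).
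\]

For $r=1$ the term $\hat X_n$ is a forward Riemann sum. In this case we also define the \emph{simplified scheme}, which has a single residual:
\begin{equation}\label{eq:simple}
X_n^\circ(t):=\sum_{j=-1}^{J-1}\ \sum_{\substack{u\in B_j\cap\delta_j\Z\\ u<t}}g(\fl t_j-u)\,\sigma(u)\big(W(u+\delta_j)-W(u)\big)+\sigma(t)\int_{t-1}^th_n(t-s)\,dW(s).
\end{equation}
Both schemes use $O(n)$ random inputs and $O(n\log n)$ operations, as shown in Section \ref{ssec:impl}.

\subsection{Asymptotic behavior of mean square error}

For covariance stationary $\sigma$, let
\[
V(x):=\E[|\sigma(x)-\sigma(0)|^2],\qquad \bar V(\delta):=\frac1\delta\int_0^\delta V(x)\,dx.
\]
Let also $w_j(t):=\int_{B_j}g(t-s)^2ds$. The following theorem is proved in Section \ref{ssec:main}.

\begin{theorem}[Mean square error]\label{th:main}
Suppose that \eqref{B1} and \eqref{B2} hold.
\begin{enumerate}[label=(\roman*),leftmargin=*]
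\item With $\eps_n$ as in \eqref{eq:eps}, and with a constant $C$ that does not depend on $\sigma$,
\[
\max_{t\in\mathcal G_n}\E[|X(t)-X_n(t)|^2]\le C\Lambda\eps_n.
\]
\item If $r=1$ and $\sigma$ is covariance stationary, then, uniformly in $t\in\mathcal G_n$,
\begin{equation}\label{eq:exp}
\E[|X(t)-X_n(t)|^2]=\sum_{j=-1}^{J-1}\bar V(\delta_j)w_j(t)+\E[\sigma(0)^2]\int_{t+2^J}^\infty g(x)^2dx+o(\eps_n).
\end{equation}
If moreover $\theta<\tau$ and $x^{-\theta}V(x)\to\lambda$ as $x\downarrow0$, then for $t_n\in\mathcal G_n$ with $t_n\to t$,
\begin{equation}\label{eq:const}
\lim_{n\to\infty}n^\theta\,\E[|X(t_n)-X_n(t_n)|^2]=\frac\lambda{1+\theta}\Big(w_{-1}(t)+\sum_{j=0}^\infty2^{jq\theta}w_j(t)\Big)<\infty.
\end{equation}
\item Let $r=1$. Suppose that $\sigma$ is independent of $W$, or that $\sup_s\E[|\sigma(s)|^p]<\infty$ for some $p>2$. Then
\[
\max_{t\in\mathcal G_n}\E[|X_n(t)-X_n^\circ(t)|^2]=o(n^{-\theta}).
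\]
In particular, the MSE of $X_n^\circ$ is $O(\eps_n)$, and (ii) holds for $X_n^\circ$.
\end{enumerate}
\end{theorem}

By Example \ref{ex:BLP}, parts (i) and (ii) apply to every process covered by \cite[Theorem 2.5]{BLP}.

\begin{remark}
The MSE of the hybrid scheme has the same order as the variance of $X(1/n)-X(0)$; see \cite[Proposition 2.2]{BLP}. When $\min\{\theta,\tau\}>2\alpha+1$, the error of the corrected scheme is negligible compared with a single increment of $X$ on the simulation grid.
\end{remark}

\subsection{Lower bounds}

The residuals extend over many cells, and our first lower bound explains why. Call a scheme \emph{local of rank $d$} if it has the form $\tilde X_n(t)=\int_{-\infty}^t\varphi_t(s)dW(s)$ with predictable, square integrable $\varphi_t$ satisfying the following condition. For each $k=0,\dots,n-1$ there is a deterministic subspace $H_k\subset L^2(\frac kn,\frac{k+1}n)$, of dimension at most $d$, that almost surely contains the restriction of $\varphi_t$ for every $t\in\mathcal G_n$ with $t>k/n$. The hybrid scheme is local of rank $\kappa+1$. It remains so however its Wiener integrals are reweighted or reused at other lags.

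\begin{proposition}[Barrier for local schemes]\label{prop:local}
Suppose that (A1)--(A3) hold and that $\sigma$ is covariance stationary and mean square continuous. There is a constant $\lambda_d>0$, depending only on $d$ and $\alpha$, such that every sequence of local schemes of rank $d$ satisfies
\[
\liminf_{n\to\infty}\frac{n^{2\alpha+1}}{L_g(1/n)^2}\cdot\frac1n\sum_{t\in\mathcal G_n}\E[|X(t)-\tilde X_n(t)|^2]\ge\lambda_d\,\E[\sigma(0)^2].
\]
\end{proposition}

The proof is in Section \ref{ssec:local}. To bound the error of general methods, we need the volatility to contain some randomness that $W$ does not reveal.

\begin{enumerate}[label=(B\arabic*),ref=B\arabic*,leftmargin=3em,start=3]
\item\label{B3} We have $\sigma=Ue^Y$. The process $U$ is predictable for a filtration $\{\mathcal E_t\}$ in which $W$ is a Brownian motion, with $\inf_s\E[U(s)^2]>0$ and $\sup_s\E[U(s)^4]<\infty$. The variables $Y(s)$ belong to a centred Gaussian Hilbert space $\mathbb H$ that is independent of $\mathcal E_\infty$. The process $Y$ is continuous and stationary, with spectral density at least $c(1+|\xi|)^{-1-\theta}$.
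\end{enumerate}
Here we may take $\mathcal F_t$ to be generated by $\mathcal E_t$ and $\mathbb H$. The factor $U$ allows $\sigma$ to depend on $W$.

A \emph{method with budget $n$} knows $\mathcal E_\infty$, which contains the whole path of $W$ and any auxiliary randomness. It obtains further information in one of two ways.
\begin{enumerate}[label=(\alph*)]
\item It queries $Y(s_1),Y(s_2),\dots$, and so learns $\sigma(s_1),\sigma(s_2),\dots$. Each time $s_k\in\R$, and the decision to stop, depends measurably on everything known so far. The expected number of queries is at most $n$.
\item It observes $n$ elements of $\mathbb H$ chosen in advance, such as Wiener integrals of the noise that drives $Y$.
\end{enumerate}
Its output is any measurable function of its information.

\begin{theorem}[Optimality]\label{th:lower}
Let $\theta>0$, and suppose that \eqref{B1} and \eqref{B3} hold with $g\not\equiv0$. If $\theta\ge\tau$, suppose also that $\liminf_{x\to\infty}x^{-\beta}|g(x)|>0$. Then there is $c>0$ such that, for all large $n$ and all $t\in\R$, the output $\tilde X$ of every method with budget $n$ satisfies
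\[
\E[|X(t)-\tilde X|^2]\ge c\,\eps_n.
\]
\end{theorem}

The proof is in Section \ref{ssec:lower}. For example, let $g$ be the gamma or power-law kernel and let $\sigma=e^Y$, where $Y$ is independent of $W$ with spectral density $f\asymp\omega$, as for a Mat\'ern process. By Example \ref{ex:logn} and the two theorems, the minimal MSE with budget $n$ has exact order $\eps_n$, for all values of $\alpha$, $\beta$ and $\theta$. For independent volatility the optimal constant can be approached as well.

\begin{corollary}[Efficiency]
Suppose that the assumptions of Theorems \ref{th:main} and \ref{th:lower} hold with $U=1$. Let $\mathcal S_n$ be generated by $n$ values of $\sigma$, chosen without reference to $W$. For an integer $K$, let $\tilde X_{Kn}$ be the corrected scheme with step $1/(Kn)$, applied to $\tilde\sigma(s):=\E[\sigma(s)\,|\,\mathcal S_n]$ in place of $\sigma$. For every $\eta>0$ there is $K$ such that, for all large $n$ and all $t\in\mathcal G_n$,
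\[
\E[|X(t)-\tilde X_{Kn}(t)|^2]\le(1+\eta)\,\E\big[|X(t)-\E[X(t)\,|\,W,\mathcal S_n]|^2\big].
\]
\end{corollary}

\begin{proof}
By independence, $\E[X(t)\,|\,W,\mathcal S_n]$ is the $\BSS$ process with volatility $\tilde\sigma$. Conditional expectation is a linear contraction on $L^2(\Omega)$, so $\tilde\sigma$ satisfies \eqref{B2} with the same $\Lambda$. By orthogonality and Theorem \ref{th:main}(i), the two mean square errors differ by at most $C\Lambda\eps_{Kn}$. The one on the right is at least $c\eps_n$ by Theorem \ref{th:lower}, and $\eps_{Kn}/\eps_n\to K^{-\min\{\theta,\tau\}}$.
\end{proof}

\begin{remark}
The corollary does not give the optimal constant in closed form, nor does it account for the cost of computing $\tilde\sigma$. Theorem \ref{th:lower} makes no claim about approximation in law, or about methods that choose general linear functionals of $Y$ adaptively.
\end{remark}

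\subsection{Extension to truncated Brownian semistationary processes}

For the truncated process $X^0(t):=\int_0^tg(t-s)\sigma(s)dW(s)$, define
\[
X_n^0(t):=\int_0^tg_n(t,s)\sigma_n(s)\,dW(s)+\check X_n(t).
\]
The correction is left unchanged, so that the residuals remain stationary. The next result is proved at the end of Section \ref{ssec:main}.

\begin{proposition}[Truncated processes]\label{prop:trunc}
Suppose that \eqref{B2} holds and that $g$ satisfies \eqref{B1} on $(0,1]$. Then, for $t\in\mathcal G_n\setminus\{0\}$,
\[
\E[|X^0(t)-X_n^0(t)|^2]\le Cn^{-\theta}+Cn^{-2r}t^{a-2r}.
\]
If $\sigma$ is constant, the first term can be omitted.
\end{proposition}

In the rough Bergomi model \cite{BFG}, $g(x)=x^\alpha$ and $\sigma$ is constant. At a fixed time $t>0$ the MSE is then $O(n^{-2r})$, for any chosen $r$. With $r=1$ the correction reduces to the single residual in \eqref{eq:simple}. Thus two Wiener integrals per step give $O(n^{-2})$, while the hybrid scheme gives order $n^{-(2\alpha+1)}$. There is no gain in order when $t$ is comparable to $1/n$.

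\section{Implementation}\label{sec:impl}

\subsection{Practical implementation}\label{ssec:impl}

We count arithmetic operations per simulated path. The kernel values and the $O(n)$ covariances required below are deterministic. They are computed once for all paths and are not counted.

\begin{proposition}[Cost]\label{prop:cost}
The vector $(X_n(t))_{t\in\mathcal G_n}$ can be computed in $O(n\log n)$ operations from $O(n)$ values of $\sigma$ and $O(n)$ Wiener integrals. These integrals can be drawn from their exact joint law using $O(n)$ independent normal variables and $O(n\log n)$ operations. The same holds for $X_n^\circ$ and $X_n^0$.
\end{proposition}

\begin{proof}
There are $O(n)$ cells, by Lemma \ref{lem:mesh} below, and hence $O(n)$ volatility values. The Wiener integrals are the residuals and the cell moments $\int_u^{u+\delta_j}(s-u)^kdW(s)$, $0\le k\le2r-2$. The moment vectors of the cells to the left of $-1$ are independent of each other and of all the other integrals, and each costs $O(1)$.

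For $t=k/n$ with $-n<k\le n$, collect the residuals at time $t$ and the moments of the cell $[t-\frac1n,t)$ into one vector. It has the form $\int F(t-s)dW(s)$, where $F$ is supported in $[0,1]$ and takes values in $\R^d$, with $d=mr+2r-1$. (For $X_n^\circ$ we have $d=2$.) These vectors involve only the noise on $[-2,1)$. They are therefore unchanged if we replace the noise by the $3$-periodic extension of its restriction to $[-2,1)$. They then form part of a stationary Gaussian sequence indexed by $\Z/3n\Z$. Its covariance matrix is block circulant and, being a covariance matrix, non-negative definite. The discrete Fourier transform reduces it to $3n$ non-negative definite blocks of size $d$. Circulant embedding \cite{CW} thus draws the sequence exactly, at cost $O(n\log n)$.

To evaluate $\hat X_n$, expand $g_n$ using $t-s-x=(t-\fl t_j)-(s-\fl s_j)$. The contribution of $B_j$ becomes a polynomial in $t-\fl t_j$. Its coefficients, as functions of $\fl t_j$, are sums of boundedly many discrete convolutions. These have length $O(M_j)$, or $O(n)$ when $j=-1$, so the fast Fourier transform computes all of them in $O(n\log n)$ operations. Summing $O(\log n)$ blocks at $n+1$ times costs the same. The correction costs $O(n)$.
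\end{proof}

\subsection{Rough log-normal volatility}

If $\sigma$ is independent of $W$, its values can be drawn separately. In general they have to be approximated, which causes an additional error that is not quantified in \cite{BLP}. We treat this error for the model
\begin{equation}\label{eq:rough}
\sigma(s)=e^{G(s)},\qquad G(s):=\int_{-\infty}^s\psi(s-u)\,dZ(u),\qquad Z:=\rho W+\sqrt{1-\rho^2}\,W_\perp,
\end{equation}
where $\rho\in[-1,1]$ and $W_\perp$ is an independent Brownian motion.

\begin{proposition}[Simulated volatility]\label{prop:rough}
Let $\theta\in(0,2)$ and let $g$ satisfy \eqref{B1} with $r=1$. Let $\psi$ satisfy \eqref{B1} with $r=1$ and with exponents $\frac{\theta-1}2$ and $\beta'<-\frac12$ in place of $\alpha_0$ and $\beta$. In the model \eqref{eq:rough}, an approximation of $X$ with MSE $O(\eps_n)$, uniformly on $\mathcal G_n$, can be generated from $O(n)$ independent normal variables in $O(n\log n)$ operations in total.
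\end{proposition}

The algorithm is described in Section \ref{ssec:rough}. It uses $O(n)$ increments of $W_\perp$, so it is a method of type (b). If $|\rho|<1$ and $\psi(x)=x^{(\theta-1)/2}e^{-x}$, then \eqref{B3} holds, because $|\hat\psi(\xi)|^2$ is proportional to $(1+\xi^2)^{-(1+\theta)/2}$. For $g$ as in Theorem \ref{th:lower}, the rate is then optimal.

\section{Proofs}\label{sec:proofs}

We begin with the properties of the mesh.

\begin{lemma}\label{lem:mesh}
Uniformly in $0\le j\le J$,
\begin{equation}\label{eq:mesh1}
\delta_j\le1,\qquad M_j\ge\min\{\nu,\nu^{1/q}\},\qquad 2^{-j\tau}\delta_j^\theta\asymp M_j\eps_n/n.
\end{equation}
Moreover, $\sum_{j=0}^JM_j\le Cn$. For each fixed $j_0\ge0$ we have $\sum_{j=j_0}^{J-1}M_j\ge cn$ when $n$ is large. Finally,
\begin{equation}\label{eq:mesh2}
\sum_{j=-1}^J2^{-j\tau}\delta_j^\theta+2^{-J\tau}\le C\eps_n.
\end{equation}
\end{lemma}

\begin{proof}
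Since $1\le2^{jq}\le\nu$, we have $\nu2^{j(1-q)}\ge\min\{\nu,\nu^{1/q}\}\ge1$. Hence $M_j\asymp\nu2^{j(1-q)}$ and $\frac12\nu^{-1}2^{jq}\le\delta_j\le\nu^{-1}2^{jq}\le1$. The identity $q\theta-\tau=1-q$ gives $2^{-j\tau}\delta_j^\theta\asymp M_j\nu^{-1-\theta}$, which completes \eqref{eq:mesh1}.

As $2^J\asymp\nu^{1/q}$, the sums of the $M_j$ have order $\nu$, $\nu\log\nu$ or $\nu^{1/q}$ according as $q>1$, $q=1$ or $q<1$. In each case this is of order $n$. Now \eqref{eq:mesh2} follows from \eqref{eq:mesh1}, because $n^{-\theta}\le\eps_n$ and $\delta_J\ge2^{-1-q}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{ssec:main}

The first step is to estimate the kernel error.

\begin{lemma}\label{lem:kernel}
Under \eqref{B1}, uniformly in $t\in\mathcal G_n$,
\begin{align}
\int_x^2h_n(y)^2dy&\le Cn^{-a}\max\{1,nx\}^{a-2r},&&0\le x\le1,\label{eq:k1}\\
\int_{B_j}\big(g(t-s)-g_n(t,s)\big)^2ds&\le CM_j^{-2r}2^{-j\tau},&&0\le j<J,\label{eq:k2}\\
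w_j(t)+\int_{B_j}g_n(t,s)^2ds&\le C2^{-j\tau},&&-1\le j<J.\label{eq:k3}
\end{align}
Furthermore, with $\chi$ as in \eqref{eq:m},
\begin{equation}\label{eq:k4}
\sum_{i=1}^mx_i^\theta\int_{x_{i-1}}^{x_i}h_n(y)^2dy\le Cn^{-\theta-\chi}.
\end{equation}
\end{lemma}

\begin{proof}
For $y\le1/n$ we have $|h_n(y)|\le C(y^{\alpha_0}+n^{-\alpha_0})$. For $1/n<y\le2$, Taylor's theorem gives $|h_n(y)|\le Cn^{-r}y^{\alpha_0-r}$. Since $0<a<2r$, integration yields \eqref{eq:k1}.

If $s\in B_j$ with $j\ge0$, then $t-s$ and $\fl t_j-\fl s_j$ are both at least $2^j$, and they differ by at most $\delta_j$. Hence
\[
|g(t-s)-g_n(t,s)|\le C\delta_j^r2^{j(\beta-r)}=CM_j^{-r}2^{j\beta},
\]
which gives \eqref{eq:k2}. The bound on $w_j$ is immediate from \eqref{B1}, and the rest of \eqref{eq:k3} follows from \eqref{eq:k1} and \eqref{eq:k2}.

For \eqref{eq:k4}, put $z=(i-1)/m\in[0,1)$. Then $nx_i\le2n^{z+1/m}$ and $\max\{1,nx_{i-1}\}\ge n^z$. By \eqref{eq:k1}, the $i$th term is at most
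\[
Cn^{-\theta+\theta z+\theta/m}\,n^{-a+z(a-2r)}=Cn^{-\theta+\theta/m}\,n^{-(1-z)a-z(2r-\theta)}\le Cn^{-\theta-\chi}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(i) The operator $\Pi_{u,\delta}$ reproduces polynomials of degree less than $r$, and the $\ell_l$ are bounded on $[0,1]$. Applying \eqref{B2} to $[u-(r-1)\delta,u+\delta]$ therefore gives
\begin{equation}\label{eq:extra}
\E[|\sigma(s)-\Pi_{u,\delta}\sigma(s)|^2]\le C\Lambda\delta^\theta,\qquad u\le s\le u+\delta.
\end{equation}
Since $x_m=1$, we can write $X(t)-X_n(t)=\Delta_1+\Delta_2+\Delta_3$, where
\begin{align*}
\Delta_1&:=\int_{-2^J}^tg_n(t,s)\big(\sigma(s)-\sigma_n(s)\big)dW(s)+\int_{-\infty}^{-2^J}g(t-s)\sigma(s)\,dW(s),\\
\Delta_2&:=\int_{-2^J}^{t-1}\big(g(t-s)-g_n(t,s)\big)\sigma(s)\,dW(s),\\
\Delta_3&:=\sum_{i=1}^m\int_{t-x_i}^{t-x_{i-1}}h_n(t-s)\big(\sigma(s)-\Pi_{t-x_i,x_i}\sigma(s)\big)dW(s).
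\end{align*}
The coefficients of $\Pi_{u,\delta}\sigma$ are $\mathcal F_u$-measurable, so the It\^o isometry applies to every integral. By \eqref{eq:extra}, \eqref{eq:k3} and \eqref{eq:mesh2},
\[
\E[\Delta_1^2]\le C\Lambda\Big(\sum_{j=-1}^{J-1}2^{-j\tau}\delta_j^\theta+2^{-J\tau}\Big)\le C\Lambda\eps_n.
\]
Let $\mu_n:=\min\{\nu,\nu^{1/q}\}$, which tends to infinity and is at most $n$. Since $1/M_j\le\delta_j$, we have $M_j^{-2r}\le\mu_n^{\theta-2r}\delta_j^\theta$. Thus \eqref{eq:k1}, \eqref{eq:k2} and \eqref{eq:mesh2} give
\[
\E[\Delta_2^2]\le C\Lambda\Big(n^{-2r}+\sum_{j=0}^{J-1}M_j^{-2r}2^{-j\tau}\Big)\le C\Lambda\mu_n^{\theta-2r}\eps_n.
\]
Lastly, \eqref{eq:extra} and \eqref{eq:k4} give $\E[\Delta_3^2]\le C\Lambda n^{-\theta-\chi}$. This proves (i). It also shows that
\begin{equation}\label{eq:lead}
\E[|X(t)-X_n(t)|^2]=\E[\Delta_1^2]+o(\eps_n),\quad\text{uniformly in }t\in\mathcal G_n.
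\end{equation}

(ii) For $r=1$ the function $g_n(t,\cdot)$ is constant on each cell, and $\E[|\sigma(s)-\sigma_n(s)|^2]=V(s-\fl s_j)$ on $B_j$. Hence
\[
\E[\Delta_1^2]=\sum_{j=-1}^{J-1}\bar V(\delta_j)\int_{B_j}g_n(t,s)^2ds+\E[\sigma(0)^2]\int_{t+2^J}^\infty g(x)^2dx.
\]
By Lemma \ref{lem:kernel} and the Cauchy--Schwarz inequality,
\[
\Big|\int_{B_j}g_n(t,s)^2ds-w_j(t)\Big|\le C(n^{-a/2}+\mu_n^{-1})2^{-j\tau}.
\]
As $\bar V(\delta)\le4\Lambda\delta^\theta$, the expansion \eqref{eq:exp} follows from \eqref{eq:mesh2} and \eqref{eq:lead}.

Now let $\theta<\tau$, so that $q>1$ and $\nu=n$. For fixed $j\ge0$ we have $n\delta_j\to2^{jq}$, and therefore $n^\theta\bar V(\delta_j)w_j(t_n)\to\lambda2^{jq\theta}w_j(t)/(1+\theta)$. These terms are dominated by the summable sequence $C2^{j(1-q)}$. The term $j=-1$ converges in the same way. The tail integral is $O(n^{-\tau/q})$, which is $o(n^{-\theta})$ because $\tau-q\theta=q-1>0$. Dominated convergence gives \eqref{eq:const}.

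(iii) We have $X_n^\circ(t)-X_n(t)=\sum_{i=1}^mS_iR_n^{i,0}(t)$, where $S_i:=\sigma(t)-\sigma(t-x_i)$ satisfies $\E[S_i^2]\le Cx_i^\theta$. Unless it vanishes, $R_n^{i,0}(t)$ is $(\int_{x_{i-1}}^{x_i}h_n^2)^{1/2}$ times a standard normal variable $N_i$. In the independent case, $\E[S_i^2N_i^2]=\E[S_i^2]$. In the other case, H\"older's inequality gives
\[
\E[S_i^2N_i^2]\le(\log n)^2\E[S_i^2]+\|S_i\|_p^2\,\big\|N_i\mathbf 1_{\{|N_i|>\log n\}}\big\|_{2p/(p-2)}^2\le C(\log n)^2x_i^\theta,
\]
since the last norm decays faster than any power of $n$ and $x_i\ge1/n$. By \eqref{eq:k4}, in both cases $\E[|X_n^\circ(t)-X_n(t)|^2]\le C(\log n)^2n^{-\theta-\chi}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trunc}]
With $\Delta_3$ as above,
\[
X^0(t)-X_n^0(t)=\int_0^tg_n(t,s)\big(\sigma(s)-\sigma_n(s)\big)dW(s)+\Delta_3-\int_{t-1}^0h_n(t-s)\sigma(s)\,dW(s).
\]
Only lags in $(0,1]$ occur. By the preceding proof, the first two terms have second moment $O(n^{-\theta})$, and they vanish if $\sigma$ is constant. The third has second moment at most $\Lambda\int_t^1h_n^2$, which is bounded by \eqref{eq:k1}.
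\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}\label{ssec:local}

\begin{proof}
For $1\le i\le d+1$, regard $f_{k,i}(s):=g(\frac{k+i}n-s)$ as an element of $L^2(\frac kn,\frac{k+1}n)$. By the It\^o isometry,
\begin{equation}\label{eq:dist}
\sum_{t\in\mathcal G_n}\E[|X(t)-\tilde X_n(t)|^2]\ge\sum_{k=0}^{n-d-1}\sum_{i=1}^{d+1}\E\big[\operatorname{dist}(f_{k,i}\sigma,H_k)^2\big].
\end{equation}
The Gram matrix $\Gamma_n$ of $f_{k,1},\dots,f_{k,d+1}$ does not depend on $k$. Put $b_n:=n^{-(2\alpha+1)}L_g(1/n)^2$. By slow variation, Potter's bounds and dominated convergence, $n^\alpha g(x/n)/L_g(1/n)\to x^\alpha$ in $L^2(0,d+1)$. Hence $\Gamma_n/b_n$ converges to the Gram matrix of the functions $(i-y)^\alpha$, $1\le i\le d+1$, in $L^2(0,1)$.

These functions are linearly independent. Indeed, a linear combination whose first non-zero coefficient has index $i$ is analytic on $(0,i)$, and its derivative is unbounded near $i$. So the limiting Gram matrix has smallest eigenvalue $\lambda_d>0$.

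Since $\dim H_k\le d$, there is a unit vector $z\in\R^{d+1}$ with $\sum_iz_if_{k,i}\perp H_k$. Projecting onto $H_k^\perp$ and using the Cauchy--Schwarz inequality, we get
\[
\sum_i\operatorname{dist}(f_{k,i},H_k)^2\ge\Big\|\sum_iz_if_{k,i}\Big\|^2\ge(\lambda_d-o(1))b_n.
\]
Replacing $\sigma$ by $\sigma(k/n)$ changes the square root of the inner sum in \eqref{eq:dist} by at most $(\operatorname{tr}\Gamma_n\cdot\sup_{0\le x\le1/n}V(x))^{1/2}=o(b_n^{1/2})$. Each inner sum is therefore at least $(\lambda_d\E[\sigma(0)^2]-o(1))b_n$, uniformly in $k$.
\end{proof}

\subsection{Proof of Theorem \ref{th:lower}}\label{ssec:lower}

We find independent Gaussian bumps inside $Y$, and then show that every method misses many of them. Fix a non-zero $\phi\in C_c^\infty(0,1)$. Given disjoint intervals $I_k=(u_k,u_k+d_k)$, $1\le k\le N$, with $d_k\le1$, put
\[
\phi_k(s):=\eta\,d_k^{\theta/2}\,\phi\Big(\frac{s-u_k}{d_k}\Big).
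\]

\begin{lemma}\label{lem:bumps}
Under \eqref{B3} there is $\eta>0$, independent of $N$ and of the intervals, with the following property. After $\mathbb H$ is enlarged by $N$ independent normal variables, it contains orthonormal elements $\zeta_1,\dots,\zeta_N$ such that
\[
Y_0(s):=Y(s)-\sum_{k=1}^N\zeta_k\phi_k(s)
\]
is orthogonal to $\zeta_1,\dots,\zeta_N$ for every $s$.
\end{lemma}

\begin{proof}
Let $f=\sum_kz_k\phi_k$ with $z\in\R^N$, and fix an integer $l>(1+\theta)/2$. For $i\ge0$, split the sum according to whether $d_k\le2^{-i}$ or $d_k>2^{-i}$. The second part is empty when $i=0$. Apply Plancherel's theorem to the first part and to the $l$th derivative of the second. As the supports are disjoint,
\[
\int_{2^i\le1+|\xi|<2^{i+1}}|\hat f(\xi)|^2(1+|\xi|)^{1+\theta}d\xi\le C\eta^2\sum_kz_k^2\min\big\{(2^id_k)^{1+\theta},(2^id_k)^{1+\theta-2l}\big\}.
\]
Summing over $i$ gives $\int|\hat f(\xi)|^2(1+|\xi|)^{1+\theta}d\xi\le C\eta^2|z|^2$. Fourier inversion, the Cauchy--Schwarz inequality and the lower bound on the spectral density now yield
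\[
\Big|\sum_ib_if(s_i)\Big|\le C\eta|z|\,\Big\|\sum_ib_iY(s_i)\Big\|_2
\]
for all finite families of real numbers $b_i$ and $s_i$.

Choose $\eta$ so that $C\eta\le1$. Then $Y(s)\mapsto(\phi_k(s))_{k\le N}$ extends to a linear contraction $A:\mathbb H\to\R^N$. Let $\mathbf e_k$ be the coordinate vectors, and let $\zeta'$ be a standard normal vector independent of everything else. Set
\[
\zeta_k:=A^*\mathbf e_k+\big((I-AA^*)^{1/2}\zeta'\big)_k.
\]
The vector $\zeta$ has identity covariance, and $\E[Y(s)\zeta_k]=\phi_k(s)$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
We may assume that $\tilde X\in L^2(\Omega)$. Take intervals $I_k\subset(-\infty,t)$ as above, to be specified at the end, and put
\[
v_k:=\int_{I_k}g(t-s)^2\phi_k(s)^2ds,\qquad v:=\min_kv_k.
\]
Let $\mathcal H$ be generated by $\mathcal E_\infty$ and the orthogonal complement of $\zeta_1,\dots,\zeta_N$ in $\mathbb H$. Then $\zeta$ is independent of $\mathcal H$, and $Y_0$ is $\mathcal H$-measurable. Let $\mathcal H_k$ be generated by $\mathcal H$ and the $\zeta_l$ with $l\ne k$.

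The part of the integral \eqref{eq:X} outside $I_k$ is $\mathcal H_k$-measurable. On $I_k$ we have $\sigma=Ue^{Y_0+\zeta_k\phi_k}$. Integrating out $\zeta_k$ by the stochastic Fubini theorem gives
\[
D_k:=\E[\zeta_kX(t)\,|\,\mathcal H_k]=\int_{I_k}g(t-s)U(s)e^{Y_0(s)}\phi_k(s)e^{\phi_k(s)^2/2}\,dW(s).
\]
In particular, the $D_k$ are $\mathcal H$-measurable and mutually orthogonal. The variable $Y_0(s)$ is centred Gaussian, is independent of $U$, and has variance at most $\E[Y(0)^2]$. The $\phi_k$ are uniformly bounded. The It\^o isometry therefore gives $\E[D_k^2]\ge2c_1v_k$, and the Burkholder--Davis--Gundy and Minkowski inequalities give $\E[D_k^4]\le Cv_k^2$. By the Paley--Zygmund inequality,
\begin{equation}\label{eq:PZ}
\mathbb P(D_k^2\ge c_1v)\ge p_0.
\end{equation}
The constants $c_1>0$ and $p_0\in(0,1]$ do not depend on $t$ or on the intervals.

For each type of method we exhibit $T\in L^2(\Omega)$ such that
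\begin{equation}\label{eq:test}
\E[T\tilde X]=0,\qquad \E[TX(t)]=\E[T^2]\ge c_1v(p_0N-n).
\end{equation}
The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:key}
\E[|X(t)-\tilde X|^2]\ge c_1v(p_0N-n).
\end{equation}

For a method of type (a), let $F_k$ be the event that no query falls in $I_k$. Run the same method on $Y-\zeta_k\phi_k$, which is $\mathcal H_k$-measurable. The two runs make the same queries up to and including the first one in $I_k$. Consequently $\mathbf 1_{F_k}$, $\mathbf 1_{F_k}\tilde X$ and $\mathbf 1_{F_k\cap F_l}$ are $\mathcal H_k$-measurable for all $l$. Set $T:=\sum_k\mathbf 1_{F_k}D_k\zeta_k$. Conditioning the $k$th term on $\mathcal H_k$, we find that $\E[T\tilde X]=0$, that the cross terms in $\E[T^2]$ vanish, and that
\[
\E[TX(t)]=\E[T^2]=\sum_k\E[\mathbf 1_{F_k}D_k^2]\ge c_1v\sum_k\big(p_0-\mathbb P(F_k^c)\big).
\]
The inequality uses \eqref{eq:PZ}. The sum $\sum_k\mathbb P(F_k^c)$ is at most the expected number of queries, so \eqref{eq:test} holds.

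For a method of type (b), the $i$th observation is an $\mathcal H$-measurable variable plus $\langle z_i,\zeta\rangle$, with $z_i\in\R^N$ deterministic. Let $Q$ be the orthogonal projection onto $\{z_1,\dots,z_n\}^\perp$. Then $Q\zeta$ is independent of $\mathcal H$ and the observations taken together. Set $T:=\langle D,Q\zeta\rangle$, where $D=(D_k)_{k\le N}$. We get $\E[T\tilde X]=0$ and, by conditioning on $\mathcal H$,
\[
\E[TX(t)]=\E[T^2]=\E[\langle D,QD\rangle]=\sum_kQ_{kk}\E[D_k^2]\ge c_1v\operatorname{tr}Q\ge c_1v(N-n).
\]
So \eqref{eq:test} holds in this case too.

In view of \eqref{eq:key}, it remains to choose $N\ge2n/p_0$ intervals with $v\ge c\eps_n/n$.

If $\theta<\tau$, fix an interval of lags, of length at most one, on which $|g|$ is bounded away from zero. Cut the corresponding time interval into $N=\lceil2n/p_0\rceil$ equal parts. Then $v\ge cn^{-1-\theta}=c\eps_n/n$.

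If $\theta\ge\tau$, fix $j_0\ge0$ such that $|g(x)|\ge cx^\beta$ for $x\ge2^{j_0}$. Construct the mesh with $Kn$ in place of $n$. Take the interiors of the cells in $B_j$, $j_0\le j<J$, and translate them by $t$. By Lemma \ref{lem:mesh}, they have length at most one, and there are at least $2n/p_0$ of them if the fixed integer $K$ is large enough. For a cell from $B_j$, \eqref{eq:mesh1} gives
\[
v_k\ge c\,2^{-j(1+\tau)}\delta_j^{1+\theta}=c\,\frac{2^{-j\tau}\delta_j^\theta}{M_j}\asymp\frac{\eps_{Kn}}{Kn}\asymp\frac{\eps_n}n.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:rough}}\label{ssec:rough}

\begin{proof}
Let $0<\delta\le1$. Suppose that either $y(x)=x+\delta$, or $y$ is a measurable function with values in $\delta\Z$ and $|y(x)-x|\le\delta$. Then
\begin{equation}\label{eq:psi}
\int_\R\big(\psi(x)-\psi(y(x))\big)^2dx\le C\delta^\theta.
\end{equation}
Indeed, the integrand vanishes for $x<-\delta$. On $[-\delta,2\delta]$, both $\psi(x)^2$ and $\psi(y(x))^2$ have integral at most $C\delta^\theta$. On $(2\delta,\infty)$, the mean value theorem gives the bound $C\delta^2(\delta^{\theta-2}+1)$.

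For centred, jointly Gaussian variables $A,B$ with bounded variances, the inequality $|e^A-e^B|\le|A-B|(e^A+e^B)$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:gauss}
\E[|e^A-e^B|^2]\le C\,\E[|A-B|^2].
\end{equation}
By \eqref{eq:psi} and \eqref{eq:gauss}, $\sigma$ satisfies \eqref{B2} with $r=1$. Theorem \ref{th:main}(i) thus applies to $X_n$, and it remains to approximate the values of $\sigma$.

Put $\tau':=-(2\beta'+1)$, fix $0<\gamma<\frac12\min\{\tau',1\}$, and let $J':=\lceil\gamma^{-1}\log_2n\rceil$. Then $J'>J$, because $2^J\le n$. With the convention $M_j:=1$ for $j>J$, cut $B_j$ into
\[
M_j':=2M_j\lceil n2^{-\gamma j}/M_j\rceil
\]
equal cells for $0\le j<J'$, and keep the cells of $B_{-1}$. This mesh refines the original one and has $O(n)$ cells. Write $\delta_j'$ for its steps and $\fl\cdot_j'$ for the corresponding rounding. Define the adapted process
\[
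\tilde G(s):=\sum_{j=-1}^{J'-1}\int_{B_j}\psi\big(\fl s_j'-\fl u_j'\big)dZ(u).
\]

Let $s\in B_i$ with $-1\le i<J$. We bound $\E[|G(s)-\tilde G(s)|^2]$ block by block. Blocks with $j<i$ lie to the right of $s$ and contribute nothing. The blocks $j=i$ and $j=i+1$ contribute at most $C\delta_j^\theta$, by \eqref{eq:psi}. If $j\ge i+2$, then $s\ge-2^{j-1}$, and $-2^{j-1}\in\delta_j'\Z$ because $M_j'$ is even. So for $u\in B_j$ both $s-u$ and $\fl s_j'-\fl u_j'$ are at least $2^{j-1}$. By the mean value theorem, $B_j$ contributes at most
\[
C(M_j')^{-2}2^{-j\tau'}\le Cn^{-2}2^{-j(\tau'-2\gamma)},
\]
which is summable in $j$. The omitted times $u<-2^{J'}$ contribute at most $C2^{-J'\tau'}\le Cn^{-2}$. With \eqref{eq:gauss}, we conclude that
\[
\E\big[|\sigma(s)-e^{\tilde G(s)}|^2\big]\le C(\delta_i^\theta+\delta_{i+1}^\theta+n^{-2}),\qquad s\in B_i.
\]

Now replace each value $\sigma(s)$ in $X_n$ by $e^{\tilde G(s)}$. The nodes $t-x_1,\dots,t-x_m$ of the correction lie in $B_{-1}$. By the It\^o isometry, \eqref{eq:k1} and \eqref{eq:k3}, the resulting change in $X_n(t)$ has second moment at most
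\[
C\sum_{i=-1}^{J-1}2^{-i\tau}(\delta_i^\theta+\delta_{i+1}^\theta+n^{-2}),
\]
which is $O(\eps_n)$ by \eqref{eq:mesh2}.

As for the cost, the residuals and the increments of $W$ on $B_{-1}$ are drawn as in Proposition \ref{prop:cost}. The other $O(n)$ increments of $W$ and $W_\perp$ on the refined mesh are independent of these and of each other. The $j$th term of $\tilde G$ is a step function that vanishes to the left of $B_j$. Its values up to time $1$ form one discrete convolution of length $O(M_j')$, or $O(n)$ when $j=-1$. Computing these convolutions and adding the $O(\log n)$ terms at $O(n)$ nodes takes $O(n\log n)$ operations.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AK} A. Alfonsi and A. Kebaier (2024). Approximation of stochastic Volterra equations with kernels of completely monotone type. \emph{Math. Comp.} 93. arXiv:2102.13505.

\bibitem{AGK} L. Anzeletti, M. Gerencs\'er and H. Kremp (2026). Overcoming the spatial order barrier for nonlinear SPDEs with additive space-time white noise. arXiv:2608.28727.

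\bibitem{BCP} O. E. Barndorff-Nielsen, J. M. Corcuera and M. Podolskij (2011). Multipower variation for Brownian semistationary processes. \emph{Bernoulli} 17, 1159--1194.

\bibitem{BS} O. E. Barndorff-Nielsen and J. Schmiegel (2009). Brownian semistationary processes and volatility/intermittency. In \emph{Advanced Financial Modelling}, de Gruyter, Berlin.

\bibitem{BB} C. Bayer and S. Breneis (2023). Markovian approximations of stochastic Volterra equations with the fractional kernel. \emph{Quant. Finance} 23. arXiv:2108.05048.

\bibitem{BFG} C. Bayer, P. Friz and J. Gatheral (2016). Pricing under rough volatility. \emph{Quant. Finance} 16, 887--904.

\bibitem{BLP} M. Bennedsen, A. Lunde and M. S. Pakkanen (2017). Hybrid scheme for Brownian semistationary processes. \emph{Finance Stoch.} 21, 931--965. arXiv:1507.03004.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels (1987). \emph{Regular Variation}. Cambridge University Press.

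\bibitem{CW} G. Chan and A. T. A. Wood (1999). Simulation of stationary Gaussian vector fields. \emph{Stat. Comput.} 9, 265--268.

\bibitem{DG} A. M. Davie and J. G. Gaines (2001). Convergence of numerical schemes for the solution of parabolic stochastic partial differential equations. \emph{Math. Comp.} 70, 121--134.

\bibitem{FH} M. Fukasawa and A. Hirano (2021). Refinement by reducing and reusing random numbers of the Hybrid scheme for Brownian semistationary processes. \emph{Quant. Finance} 21, 1127--1146.

\bibitem{HPV} C. Heinrich, M. S. Pakkanen and A. E. D. Veraart (2017). Hybrid simulation scheme for volatility modulated moving average fields. arXiv:1709.01310.

\bibitem{JK} A. Jentzen and P. E. Kloeden (2009). Overcoming the order barrier in the numerical approximation of stochastic partial differential equations with additive space-time noise. \emph{Proc. R. Soc. A} 465, 649--667.

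\bibitem{NS} A. Neuenkirch and T. Shalaiko (2016). The order barrier for strong approximation of rough volatility models. arXiv:1606.03854.

\bibitem{PRW} L. Plaskota, K. Ritter and G. W. Wasilkowski (2002). Average case complexity of weighted approximation and integration over $\R_+$. \emph{J. Complexity} 18, 517--544.

\bibitem{Ri} K. Ritter (2000). \emph{Average-Case Analysis of Numerical Problems}. Lecture Notes in Mathematics 1733, Springer.

\bibitem{Ro} S. E. R\o mer (2022). Hybrid multifactor scheme for stochastic Volterra equations with completely monotone kernels. Preprint, SSRN.

\end{thebibliography}
}

\end{document}
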